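\documentstyle[aps,amsmath,amssymb]{revtex}

\begin{document}

\title{Dynamical Instability of the Overcritical Rotation of a Trapped Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The overcritical rotation of a vortex-free condensate in a deformed harmonic trap is tested against hydrodynamic oscillations of all multipolarities. We prove that, if the axial frequency differs from the mean radial frequency $\omega_\perp$, the condensate is dynamically unstable at every angular velocity $\Omega$ above a constant times $\omega_\perp/\epsilon$, where $\epsilon$ is the deformation of the trap. The largest growth rate obeys the asymptotic law $\Gamma\simeq\epsilon\omega_\perp^2/[2\cdot3^{1/4}(1+\sqrt3)\,\Omega]$, independent of the axial confinement. It is attained by resonant pairs of surface waves whose degree grows as $\Omega^2$. If the two frequencies coincide, we prove instability for a set of angular velocities of density one.
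\end{abstract}

A trap that rotates much faster than the motion it confines is usually expected to act through its time average. Recati, Zambelli and Stringari \cite{RZS} found a branch of irrotational states of a Bose-Einstein condensate that conforms to this picture. This overcritical branch extends to infinite angular velocity, where the cloud becomes axisymmetric, and at fast rotation it is stable against the dipole and quadrupole oscillations they examined. Sinha and Castin \cite{SC} observed that polynomials of any degree solve the linearized equations. They computed domains of instability for degrees up to five, mainly on the normal branch, in agreement with experiments on vortex nucleation \cite{Madison}. Later numerical work below the trap frequency found no instability on the lower part of the overcritical branch \cite{Parker}, and rotation at the trap frequency was studied in \cite{Rosenbusch}. The closest results at fast rotation concern dipolar gases with a rotating polarization, where instabilities were found numerically among polynomials of degree up to 13 \cite{Prasad}. Polynomial modes have also been used for elliptical vortices in shallow water \cite{Ripa}. To our knowledge, the stability of the overcritical branch against modes of unbounded degree has remained open. Here we settle this question at fast rotation: the branch is unstable, and its growth rate can be calculated exactly to leading order.

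We use the zero-temperature hydrodynamic theory of a Bose gas with atomic mass $M$ and repulsive coupling $g$. Frequencies are in units of $\omega_\perp=[(\omega_x^2+\omega_y^2)/2]^{1/2}$, so that $\omega_{x,y}^2=1\pm\epsilon$ with $0<\epsilon<1$. The axial frequency $\omega_z>0$ is kept fixed. The stationary states of \cite{RZS} have velocity ${\bf v}=\alpha{\boldsymbol\nabla}(xy)$ and density
\begin{equation}
g\rho=\tilde\mu-\frac M2(\tilde\omega_x^2x^2+\tilde\omega_y^2y^2+\omega_z^2z^2)\;.
\end{equation}
With $\delta=\alpha/\Omega$ and $s=1+\alpha^2$, the conditions of equilibrium in the rotating frame are
\begin{equation}
\tilde\omega_{x,y}^2=s(1\mp\delta)\;,\qquad \delta\,(2\Omega^2-1-\delta^2\Omega^2)=\epsilon\;.
\end{equation}
For $\Omega>\omega_x$ the cubic has exactly one root with $|\delta|<1$. This root is positive and gives the overcritical branch, on which $\alpha=(\epsilon/2\Omega)[1+O(\Omega^{-2})]$ uniformly in $\epsilon$.

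A fluctuation $\rho_1$ of the density and a fluctuation ${\boldsymbol\nabla}S$ of the velocity obey $D\rho_1=-{\boldsymbol\nabla}\cdot(\rho{\boldsymbol\nabla}S)$ and $DS=-g\rho_1/M$, where $D=\partial_t+({\bf v}-{\boldsymbol\Omega}\times{\bf r})\cdot{\boldsymbol\nabla}$ \cite{SC}. We rescale the coordinates so that the cloud becomes the unit ball. The flow is then a rigid rotation, $D=\partial_t-i\nu L$, with $L=-i\partial_\varphi$ and $\nu=\Omega\sqrt{1-\delta^2}$. For $S\propto e^{-i\omega t}$ one obtains
\begin{equation}
(\omega+\nu L)^2S=(A_0+\delta B)S\;,
\label{pencil}
\end{equation}
where
\begin{equation}
A_0=s(H_x+H_y)+\omega_z^2H_z\;,\qquad B=s(H_y-H_x)\;,\qquad H_i=-\tfrac12\,\partial_i(1-r^2)\partial_i\;.
\end{equation}
These operators are symmetric on polynomials for the scalar product $\langle u,v\rangle=\int_{r<1}\bar uv\,d{\bf r}$, and they do not raise the degree. They therefore preserve the space $V_n$ of polynomials of degree $n$ that are orthogonal to all polynomials of lower degree. Together the $V_n$ span the square-integrable functions, so the growth rate of the instability is
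\begin{equation}
\Gamma=\sup\{{\rm Im}\,\omega:\ \text{Eq. (\ref{pencil}) has a nonzero solution in some }V_n\}\;.
\end{equation}
The space $V_0$ has $\omega=0$ and will be ignored.

Our main result is that, for $\omega_z\neq1$,
\begin{equation}
\frac\Gamma\alpha\to c_*=\frac1{3^{1/4}(1+\sqrt3)}=0.278\ldots\qquad\text{as }\epsilon\Omega\to\infty\;.
\label{main}
\end{equation}
The deformation may be fixed or may vary with $\Omega$. In particular there is a constant $C$, depending only on $\omega_z$, such that {\it every state of the branch with $\Omega>C/\epsilon$ is dynamically unstable}. For $\omega_z=1$ we prove that, at fixed $\epsilon$ and for any $c<1/4$,
\begin{equation}
\Gamma>c\,\alpha\quad\text{outside a set of values of $\Omega$ of density zero.}
\label{sphere}
\end{equation}

All limits below are taken along sequences of parameters with $\Omega\to\infty$, so that $\delta\to0$, $s\to1$ and $\delta\nu/\alpha\to1$. We pass to subsequences whenever needed. The constants in the error terms do not depend on $\epsilon$, $\Omega$ or $n$.

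\paragraph*{Modes of given degree:}
we call sector $(n,m)$ the part of $V_n$ with $L=m$. The operator $A_0$ preserves the sectors, while $B$ changes $m$ by $\pm2$. Let $P(u)=\langle u,A_0u\rangle^{1/2}$ and $\partial_\pm=(\partial_x\pm i\partial_y)/2$. Integration by parts gives
\begin{equation}
\int(1-r^2)|\partial_\pm u|^2d{\bf r}=\tfrac12\langle u,(H_x+H_y\mp L)u\rangle\;.
\end{equation}
For $u$ in the sector $m$ and $v$ in the sector $m+2$ one has $\langle u,Bv\rangle=-s\int(1-r^2)\,\overline{\partial_+u}\,\partial_-v\,d{\bf r}$. The Schwarz inequality then yields the two bounds
\begin{align}
|\langle u,Bv\rangle|&\le P(u)P(v)\;,
\label{crude}\\
4|\langle u,Bv\rangle|^2&\le\big[P(u)^2-sm\|u\|^2\big]\big[P(v)^2+s(m+2)\|v\|^2\big]\;.
\label{fine}
\end{align}

The sector has an orthonormal basis $e_k$, $0\le k\le(n-|m|)/2$, in which the leading part of $e_k$ is a positive multiple of $r^nY_{lm}$ with $l=n-2k$. On leading parts $H_i$ acts as $r^2\partial_i^2/2+x_i\partial_i$. We evaluate it with the gradient formula
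\begin{equation}
\partial_i(r^nY_{lm})=r^{n-1}\big[(n-l)\Pi_{l+1}+(n+l+1)\Pi_{l-1}\big]\hat r_iY_{lm}\;,
\end{equation}
where $\hat{\bf r}={\bf r}/r$ and $\Pi_l$ projects on the harmonics of order $l$. The result is a sum of terms $\hat r_i\Pi_{l'}\hat r_i$, with weight $(n+1-l')^2/2$ for $l\to l+2$, weight $(n+2+l')^2/2$ for $l\to l-2$, and the geometric mean of these two for $l\to l$. The normalization of $e_k$ depends only on $n$ and $l$, and it must make $H_i$ Hermitian. Hence in the orthonormal basis all the weights equal the geometric mean:
\begin{equation}
H_i=\hat r_i\,p\,\hat r_i\;,\qquad p=\tfrac12\sum_{l'}(n+1-l')(n+2+l')\,\Pi_{l'}\;.
\label{rpr}
\end{equation}
On $l'=n-2k-1$ the value of $p$ is $p_k=(k+1)(2n-2k+1)$, and $p_{-1}=0$.

The sum $\Lambda=H_x+H_y+H_z$ is diagonal, with the eigenvalues found by Stringari \cite{Stringari},
\begin{equation}
\Lambda_k=n+k(2n-2k+1)\;,\qquad k+1\le\Lambda_k/n\le2k+1\;.
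\end{equation}
The matrix $A_0=s\Lambda+(\omega_z^2-s)H_z$ is tridiagonal, since
\begin{equation}
(H_z)_{kk}=p_{k-1}c_{l+1}^2+p_kc_l^2\;,\qquad (H_z)_{k,k+1}=p_kc_lc_{l-1}\;,\qquad c_l^2=\frac{l^2-m^2}{4l^2-1}\;.
\label{entries}
\end{equation}
It lies between $\min(s,\omega_z^2)\Lambda$ and $\max(s,\omega_z^2)\Lambda$. We denote its eigenvalues by $\lambda_0(n,m)\le\lambda_1(n,m)\le\ldots$; they are the squared frequencies of an axisymmetric cloud at rest \cite{Fliesser}. The block of $B$ that leads from $m+2$ to $m$ is $-(s/2)\,\hat r_-p\,\hat r_-$, with $\hat r_-=\hat r_x-i\hat r_y$.

\paragraph*{Surface limit:}
let $n\to\infty$ with $m/n\to\xi$. At fixed $k$ one has $p_k/n\to2(k+1)$ and $c_l^2\to(1-\xi^2)/4$. The amplitudes with which $\hat r_-$ raises and lowers $l$ tend to $(1-\xi)/2$ and $-(1+\xi)/2$. The entries of $A_0/n$ and of the block of $B/n$ therefore approach those of
\begin{align}
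{\cal A}&=(f^2/s+s)K_0+\tfrac12(f^2/s-s)(K_++K_-)\;,\\
{\cal B}&=-\frac s4\big[(1+\xi)^2K_++(1-\xi)^2K_--2(1-\xi^2)K_0\big]\;.
\end{align}
Here $K_0e_k=(k+\frac12)e_k$, $K_+e_k=(k+1)e_{k+1}$, $K_-e_k=ke_{k-1}$, and
\begin{equation}
f(\xi)=\sqrt{s\,[\omega_z^2+(s-\omega_z^2)\xi^2]}\;.
\end{equation}

The $K$'s generate a standard unitary representation of SU(1,1) \cite{Perelomov}. If $e_k$ is represented by the monomial $q^k$, they become $K_0=q\partial_q+\frac12$, $K_+=q^2\partial_q+q$ and $K_-=\partial_q$, and the group acts by M\"obius transformations of the unit disk. One such transformation maps $e_k$ to
\begin{equation}
U_k=\sqrt{1-\tau^2}\,\frac{(q+\tau)^k}{(1+\tau q)^{k+1}}\;,\qquad\tau=\frac{f-s}{f+s}\;.
\end{equation}
The $U_k$ thus form an orthonormal basis. Their components, and the $\xi$-derivatives of these, decay exponentially. Direct substitution gives the first of the relations
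\begin{equation}
{\cal A}U_k=(2k+1)f\,U_k\;,\qquad\langle U_{k'},{\cal B}U_k\rangle=0\quad\text{for }|k-k'|>1\;.
\label{selection}
\end{equation}
The second holds because conjugation by a group element preserves the linear span of $K_0$ and $K_\pm$. The ladder $2k+1$ is the known one for surface waves \cite{Khawaja}. At $\xi=1$ one has $f=s$, $U_k=e_k$ and ${\cal B}=-sK_+$.

To use these limits we need a compactness property. Let $S$ be a bounded sequence of vectors in the sectors $(n,m)$, let $\lambda/n$ converge, and suppose that
\begin{equation}
\|A_0^{-1/2}(A_0-\lambda)S\|=o(\sqrt n)\;.
\label{quasi}
\end{equation}
{\it Then a subsequence converges in the norm $[\sum_k(k+1)|\langle e_k,S\rangle|^2]^{1/2}$. Either the limit vanishes, or it is a multiple of some $U_k$ and $\lambda/n\to(2k+1)f$.}

To prove this, set $G=\Lambda/n$ and $T=\Lambda^{-1/2}A_0\Lambda^{-1/2}$. Beyond the last index of the sector, continue them by $G_k=2k+1$ and $T=1$, and continue $S$ by zeros. The matrix $T$ is tridiagonal, uniformly bounded and uniformly positive, and its entries converge. (If the dimension of the sector stays bounded, then $\xi=\pm1$ and the limit is the identity.) Hence $T^{-1}$ converges strongly. Condition (\ref{quasi}) reads
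\begin{equation}
TG^{1/2}S=(\lambda/n)\,G^{-1/2}S+o(1)\;.
\end{equation}
Since $G_k\ge k+1$, the vectors $G^{-1/2}S$ have uniformly small tails and converge along a subsequence. So, therefore, does $G^{1/2}S$. The limit of $S$ solves the eigenvalue equation of ${\cal A}$ row by row, and its scalar products with the $U_k$ give the assertion. Because the entries of $B/n$ are $O(k+1)$, this convergence also allows us to pass to the limit in $\langle S,BS'\rangle/n$ for two such sequences.

It follows that the numbers $\lambda_k/n$ can accumulate only at odd multiples of $f$. Each multiple attracts at most one of them, since orthonormal eigenvectors have orthonormal limits. A truncation of $U_k$ is an approximate eigenvector whenever the dimension of the sector exceeds $k$. In that case $\lambda_k/n\to(2k+1)f$, and the eigenvector tends to $U_k$ up to a phase.

For fixed $k$, and for $\xi=m/n$ in a compact subset of $(-1,1)$, one has the sharper formula
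\begin{equation}
\lambda_k(n,m)=(2k+1)\,nf(\xi)+h_k(\xi)+O(1/n)\;,
\label{expansion}
\end{equation}
where $h_k$ and its derivative are bounded uniformly for $s$ near 1. Indeed, a Taylor expansion of (\ref{entries}) shows that in the rows $j\le\sqrt n$ the matrix $A_0$ equals $n{\cal A}(\xi)+{\cal A}_1(\xi)+O((j+1)^3/n)$. The entries of ${\cal A}_1$ are smooth in $\xi$ and, with their derivatives, are $O((j+1)^2)$. The vector $U_k$, truncated at the index $\sqrt n$, then has a residual $O(1)$. Its Rayleigh quotient is the right side of (\ref{expansion}), with $h_k=\langle U_k,{\cal A}_1U_k\rangle$. The other eigenvalues are at a distance at least of order $n$. By the Kato-Temple inequality \cite{Kato}, the error of the Rayleigh quotient is at most the squared residual divided by that distance, which proves (\ref{expansion}).

\paragraph*{Balance conditions:}
consider a solution of (\ref{pencil}) in $V_n$ with $\sigma={\rm Im}\,\omega>0$. Even and odd angular momenta decouple, so we keep one parity. Let $S_j$ be the component in the sector $j$, and put $P_j=P(S_j)$ and $W_j={\rm Re}\,\omega+\nu j$. The imaginary part of the scalar product of (\ref{pencil}) with $S_j$ is
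\begin{equation}
2\sigma W_j\|S_j\|^2=\delta\,{\rm Im}\langle S_j,BS_{j+2}\rangle-\delta\,{\rm Im}\langle S_{j-2},BS_j\rangle\;.
\label{imag}
\end{equation}
The real part, together with (\ref{crude}), implies
\begin{equation}
P_j\le|W_j|\,\|S_j\|+\delta(P_{j-2}+P_{j+2})\;.
\label{real}
\end{equation}

Define $m$, of the chosen parity, by $W_m\le0<W_{m+2}$. Summing (\ref{imag}) over all $j$ shows that $\sum_{j\le m}|W_j|\|S_j\|^2=\sum_{j>m}W_j\|S_j\|^2$. This common value is positive, since otherwise $S=S_m$ and $A_0S=-\sigma^2S$. We normalize it to $\nu$. The sum of (\ref{imag}) over $j\le m$ then gives
\begin{equation}
2\sigma\nu\le\delta\,|\langle S_m,BS_{m+2}\rangle|\le\delta P_mP_{m+2}\;.
\label{flux}
\end{equation}

The normalization gives $|W_j|\|S_j\|^2\le\nu$, and for every integer $d$ one has $|W_{m+2d}|\le2\nu(1+|d|)$. By (\ref{real}), the maximum $P_*$ of $P_{m+2d}/(1+|d|)$ obeys $P_*\le\sqrt2\,\nu+4\delta P_*$. Thus, for $\delta\le1/8$,
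\begin{equation}
P_{m+2d}\le3\nu(1+|d|)\;,\qquad P_j\le|W_j|\,\|S_j\|+O(\delta\nu)\quad(j=m,\,m+2)\;.
\label{local}
\end{equation}
These estimates are uniform in $n$. They use only that $B$ is Hermitian, changes $m$ by $\pm2$ and satisfies (\ref{crude}).

\paragraph*{Upper bound:}
we show that $\limsup\Gamma/\alpha\le c_*$ for every $\omega_z$. By (\ref{flux}) and (\ref{local}) the ratio $\sigma/\delta\nu$ is bounded. Take any sequence of modes along which it tends to a limit $c>0$. Let $-W_m/\nu\to a$ and $W_{m+2}/\nu\to b$, so that $a+b=2$.

The same estimates show that $P_m$ and $P_{m+2}$ are both of exact order $\nu$. They also give $P_m/\nu\le\sqrt a+o(1)$ and $P_{m+2}/\nu\le\sqrt b+o(1)$, so $a$ and $b$ are positive. The norms of $S_m$ and $S_{m+2}$ are then bounded away from zero, and their squares are at most $1/a+o(1)$ and $1/b+o(1)$. Since $A_0\ge\min(s,\omega_z^2)\,n$, it follows that $|m|\le n=O(\nu^2)$. Let $m/\nu^2\to\hat m$. Inserting (\ref{fine}) and (\ref{local}) into (\ref{flux}) we obtain
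\begin{equation}
4c\le\left[\frac{(a^2-\hat m)(b^2+\hat m)}{ab}\right]^{1/2}.
\label{cbound}
\end{equation}
If $\hat m=0$, this gives $4c\le\sqrt{ab}\le1$, and hence $c<c_*$.

If $\hat m\neq0$, then $n$ is of exact order $\nu^2$. For $j=m$ and $j=m+2$, Eq. (\ref{pencil}) and the bounds (\ref{crude}) and (\ref{local}) give
\begin{equation}
\|A_0^{-1/2}(A_0-W_j^2)S_j\|=O(\sigma\nu/\sqrt n)+O(\delta\nu)=o(\sqrt n)\;.
\end{equation}
By the compactness property, $S_m$ and $S_{m+2}$ converge to multiples of some $U_{k'}$ and $U_k$, with $a^2/b^2=(2k'+1)/(2k+1)$. By (\ref{flux}) the matrix element of ${\cal B}$ between these limits is not zero. The selection rule (\ref{selection}) therefore forces $1/3\le a^2/b^2\le3$.

The geometric mean of the two factors in the numerator of (\ref{cbound}) does not exceed their arithmetic mean, so
\begin{equation}
4c\le\frac{a^2+b^2}{2\sqrt{ab}}=\frac{2-ab}{\sqrt{ab}}\;.
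\end{equation}
The right side decreases with $ab$. Its maximum is reached when the ratio of $a$ and $b$ is $\sqrt3$, where it equals $4c_*$. This proves the upper bound.

\paragraph*{Resonant pairs:}
the instability arises from the familiar collision of two modes of opposite energy \cite{MacKay}. Since the number of other modes diverges with $\Omega$, a two-mode approximation has to be justified. Fix $k$, and let $n\to\infty$ with $m\ge0$ and $m/n\to\xi$, the sector $(n,m+2)$ having dimension larger than $k$. Let $u$ and $v$ be normalized eigenvectors of $A_0$ with eigenvalues $w_1^2=\lambda_{k+1}(n,m)$ and $w_2^2=\lambda_k(n,m+2)$. Define
\begin{equation}
\sigma_0=\frac{\delta\,|\langle u,Bv\rangle|}{2\sqrt{w_1w_2}}\;,\qquad\Delta=\frac{w_1+w_2}2-\nu\;,\qquad\sigma_1=\sqrt{\sigma_0^2-\Delta^2}\;.
\label{sigma}
\end{equation}
{\it If $\sigma_1$ is real and $\sigma_1/\delta\nu$ is bounded away from zero, the full equation (\ref{pencil}) has a solution with ${\rm Im}\,\omega=\sigma_1[1+o(1)]$.}

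For the proof, note first that $|\Delta|\le\sigma_0\le\delta\sqrt{w_1w_2}/2$ by (\ref{crude}). Hence $w_1$ and $w_2$ are of order $\nu$, while $\Delta$ and $\sigma_0$ are $O(\delta\nu)$. Let $B_0$ be the part of $B$ that contains only the matrix element between $u$ and $v$ and its conjugate. The operators $B_\theta=(1-\theta)B_0+\theta B$, $0\le\theta\le1$, all satisfy (\ref{crude}), so the balance conditions apply to them. We work with the parity of $m$ and introduce $\zeta$ through
\begin{equation}
\omega+\nu m=-w_1+\Delta+\zeta\;,\qquad\omega+\nu(m+2)=w_2-\Delta+\zeta\;.
\end{equation}
For $\zeta=O(\delta\nu)$ the determinant of the pair is
\begin{align}
{\cal D}&=\big[(\omega+\nu m)^2-w_1^2\big]\big[(\omega+\nu m+2\nu)^2-w_2^2\big]-\delta^2|\langle u,Bv\rangle|^2\nonumber\\
&=-4w_1w_2(\zeta^2+\sigma_1^2)+O(\delta^3\nu^4)\;.
\end{align}
Consider the circle $|\zeta-i\sigma_1|=\eta\sigma_1$, with $0<\eta<1$ fixed. On it $|{\cal D}|$ is at least of order $\delta^2\nu^4$, and by Rouch\'e's theorem ${\cal D}$ has exactly one zero inside it. At $\theta=0$ all modes outside the pair have real frequencies, so the circle encloses exactly one eigenfrequency.

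Suppose that for some $\theta$ an eigenfrequency lies on the circle, and normalize its mode as before. In the adjacent sectors $j=m-2$ and $j=m+4$, the ratio $(\omega+\nu j)^2/nf$ tends to
\begin{equation}
\big(2\sqrt{2k+3}+\sqrt{2k+1}\big)^2\qquad\text{and}\qquad\big(\sqrt{2k+3}+2\sqrt{2k+1}\big)^2\;,
\end{equation}
respectively. Both numbers are irrational, because $(2k+1)(2k+3)=(2k+2)^2-1$ is not a square. The eigenvalues of $A_0/nf$, on the other hand, accumulate only at odd integers. All eigenvalues $\lambda$ in these two sectors therefore satisfy $|(\omega+\nu j)^2-\lambda|\ge{\rm const}\cdot\lambda$. The same holds in the sectors $m$ and $m+2$ for all eigenvalues other than $w_1^2$ and $w_2^2$.

Inverting $(\omega+\nu j)^2-A_0$ on these subspaces, and using (\ref{crude}) and (\ref{local}), we find
\begin{equation}
P_{m-2},\ \ P_{m+4},\ \ P(S_m-\chi_1u),\ \ P(S_{m+2}-\chi_2v)\ =\ O(\delta\nu)\;,
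\end{equation}
where $\chi_1=\langle u,S_m\rangle$ and $\chi_2=\langle v,S_{m+2}\rangle$. By (\ref{flux}) and (\ref{local}), $|\chi_1|$ and $|\chi_2|$ are bounded above and away from zero. The projections of the mode equation on $u$ and $v$ are
\begin{align}
\big[(\omega+\nu m)^2-w_1^2\big]\chi_1&=\delta\langle u,Bv\rangle\chi_2+O(\delta^2\nu^2)\;,\\
\big[(\omega+\nu m+2\nu)^2-w_2^2\big]\chi_2&=\delta\langle v,Bu\rangle\chi_1+O(\delta^2\nu^2)\;.
\end{align}
They imply ${\cal D}=O(\delta^3\nu^4)$, which is impossible on the circle when $\delta$ is small.

The eigenfrequencies are the roots of a monic polynomial whose coefficients are continuous in $\theta$, and none of them crosses the circle. One of them is therefore inside it at $\theta=1$. Since $\eta$ is arbitrary, the assertion follows.

\paragraph*{Lower bound:}
let $\omega_z\neq1$ and take $k=0$. We must find, for every large $\Omega$, integers $n$ and $m$ for which $|\Delta|\ll\sigma_0$. For $\xi=m/n$ in a compact subset of $(0,1)$, Eq. (\ref{expansion}) gives
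\begin{equation}
F(n,m)\equiv\frac{(w_1+w_2)^2}4=\beta\sqrt{Q(n,m)}+h(\xi)+O(1/n)\;.
\end{equation}
Here $\beta=(1+\sqrt3)^2/4$, the function $h$ and its derivative are bounded, and
\begin{equation}
Q(n,m)=n^2f(m/n)^2=s\big[\omega_z^2n^2+(s-\omega_z^2)m^2\big]\;.
\end{equation}
We adapt the argument by which Bambah and Chowla bounded the gaps between sums of two squares \cite{BC}. It consists in moving along a lattice direction tangent to a level curve of $Q$.

Choose nonzero integers $n_1$ and $m_1$, and put
\begin{equation}
\xi_s=\frac{\omega_z^2\,n_1}{(\omega_z^2-s)\,m_1}\;.
\end{equation}
The limit $\xi_1$ of this quantity as $s\to1$ can be given any value in a dense subset of $(0,1)$, and we fix such a value. For a large integer $n_0$, let $m_0$ be the integer nearest to $\xi_sn_0$. Then $\omega_z^2n_0n_1+(s-\omega_z^2)m_0m_1=O(1)$, and so
\begin{equation}
Q(n_0+jn_1,m_0+jm_1)=Q(n_0,m_0)+O(j)+j^2\,\frac{m_1^2(s-\omega_z^2)f(\xi_s)^2}{\omega_z^2}\;.
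\end{equation}
For $j=O(\sqrt{n_0})$ the ratio $m/n$ changes only by $O(n_0^{-1/2})$. Therefore
\begin{equation}
F(n_0+jn_1,m_0+jm_1)=F(n_0,m_0)+\kappa\,\frac{j^2}{n_0}+O(n_0^{-1/2})\;,\qquad
\kappa=\frac{\beta m_1^2(s-\omega_z^2)f(\xi_s)}{2\omega_z^2}\;.
\label{walk}
\end{equation}
The coefficient $\kappa$ has a nonzero limit because $\omega_z\neq1$.

Since $F(n_0,m_0)=\beta f(\xi_s)n_0+O(1)$, we can choose $n_0$, of order $\nu^2$, so that $y=[\nu^2-F(n_0,m_0)]/\kappa$ is nonnegative and bounded. Let $j$ be the integer nearest to $\sqrt{n_0y}$. Then (\ref{walk}) gives $F=\nu^2+O(1/\nu)$, that is,
\begin{equation}
\Delta=O(\Omega^{-2})\;.
\end{equation}
For this pair $m/n\to\xi_1$, and the surface limit gives
\begin{equation}
\frac{\sigma_0}{\delta\nu}\to c_*\,\frac{|\langle U_1,{\cal B}U_0\rangle|}f\bigg|_{\xi=\xi_1}\;.
\label{coupling}
\end{equation}
The right side is continuous in $\xi_1$ and equals $c_*$ at $\xi_1=1$. For $\xi_1$ near 1 we thus have $\Delta/\sigma_0=O(1/\epsilon\Omega)$, which tends to zero as $\epsilon\Omega\to\infty$. The result on resonant pairs shows that $\liminf\Gamma/\alpha$ is at least the right side of (\ref{coupling}). Letting $\xi_1\to1$ and using the upper bound, we obtain (\ref{main}).

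\paragraph*{Trap that is spherical on average:}
for $\omega_z=1$ the coefficient $\kappa$ tends to zero, and we use instead the pairs with arbitrary $k$. Fix $\epsilon$ and $k$, and take $m+2=n-2k$. In the sectors $m$ and $m+2$, Eq. (\ref{entries}) gives $H_z=O(1)$, so $A_0=s\Lambda+O(\alpha^2)$. Hence
\begin{equation}
\frac{(w_1+w_2)^2}{4s}=\beta_kn+r_k+o(1)\;,\qquad\beta_k=\tfrac14\big(\sqrt{2k+1}+\sqrt{2k+3}\big)^2<2k+2\;,
\end{equation}
with a constant $r_k$. On the other hand $\nu^2/s=\Omega^2-\epsilon^2/4+o(1)$. Near resonance, the surface limit at $\xi=1$ gives
\begin{equation}
\frac{\sigma_0}{\delta\nu}\to\frac{k+1}{2\sqrt{\beta_k}\,[(2k+1)(2k+3)]^{1/4}}>\frac14\;.
\end{equation}

For $0<\eta<1$, let $E_k$ be the set of values of $\Omega^2$ that lie within $\eta\epsilon/4$ of the progression $\beta_kn+r_k+\epsilon^2/4$. On $E_k$ one has $|\Delta|\le[\eta/4+o(1)]\,\delta\nu$, and consequently
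\begin{equation}
\Gamma/\alpha\ge\tfrac14\sqrt{1-\eta^2}-o(1)\;.
\end{equation}
We choose $\eta$ so small that $\sqrt{1-\eta^2}>4c$.

The set $E_k$ is periodic and has density $\eta\epsilon/2\beta_k$. The number $2\beta_k$ is a root of $X^2-4(k+1)X+1$, and is therefore an algebraic unit. The ratio of two different periods is then a positive unit other than 1, so it is irrational. By Weyl's equidistribution theorem, the density of $E_k\cap E_{k'}$ is the product of the two densities. Chebyshev's inequality now bounds the upper density of the values of $\Omega^2$ outside $E_0,\ldots,E_K$ by $[\sum_{k\le K}\eta\epsilon/2\beta_k]^{-1}$. This tends to zero as $K\to\infty$. A set of density zero in $\Omega^2$ also has density zero in $\Omega$, which proves (\ref{sphere}). Whether this particular trap is unstable at every large $\Omega$ is not decided here.

\bigskip

The pair that attains the rate (\ref{main}) consists of two waves running in opposite directions near the equator of the cloud. One has no radial node and the other has one. Their frequencies are in the ratio $1:\sqrt3$ and add up to about $2\Omega$, and together they carry the angular momentum $2\hbar$ supplied by the rotating deformation. Their degree is $n\simeq2(2-\sqrt3)\,\Omega^2/\omega_\perp^2$, which explains why a polynomial basis of fixed size misses them at large $\Omega$. The time-averaged trap does describe the shape of the cloud correctly, but small fluctuations around that shape grow on the time scale
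\begin{equation}
\Gamma^{-1}\simeq7.2\,\frac{\Omega}{\epsilon\,\omega_\perp^2}\;.
\end{equation}

These results concern the linearized hydrodynamic equations, with the Thomas-Fermi limit taken first. We have not computed the constant $C$, and we do not claim that the threshold $C\omega_\perp/\epsilon$ is optimal. In a finite condensate of radius $R$, hydrodynamics describes surface waves only for $n\ll(R/a_{\rm ho})^{4/3}$, where $a_{\rm ho}$ is the oscillator length \cite{Khawaja}. One should therefore expect the law (\ref{main}) to apply for $1/\epsilon\ll\Omega/\omega_\perp\ll(R/a_{\rm ho})^{2/3}$, which calls for a large condensate and an appreciable deformation. In that range the experimental signature would be ripples of short wavelength growing on the rim of an almost axisymmetric cloud, at a rate inversely proportional to the angular velocity.

\end{document}
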